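\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\convp}{\stackrel{\mathbb{P}}{\longrightarrow}}
\newcommand{\rr}{\rho^{\rm rank}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\title{A short proof of the convergence of\\ degree-degree dependency measures in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dependence between the degrees of adjacent vertices in a network is usually summarized by Pearson's correlation coefficient or by Spearman's rho. Van der Hofstad and Litvak showed that Spearman's rho converges whenever the joint law of the degrees on a random edge converges, and that Pearson's coefficient does so under a further moment condition.

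We give a short, self-contained proof of this theorem. Spearman's rho is an average of a bounded function over triples of edges, so its mean square error is an expectation over six random edges. One estimate of this expectation handles both the graph and the random resolution of ties. We also give short proofs of the applications to the configuration model and the preferential attachment model, including the exact limit of Pearson's coefficient in the latter.
\end{abstract}

\section{Introduction}

A network is called \emph{assortative} when its high-degree vertices tend to be adjacent to each other, and \emph{disassortative} when they tend to be adjacent to low-degree vertices. Newman \cite{New} measured this tendency by the Pearson correlation of the two degrees on a random edge. When degrees are heavy tailed, a few hubs dominate this number, and it changes with the size of the network \cite{DFGM}. Van der Hofstad and Litvak \cite{HL} therefore advocated Spearman's rho, the correlation of the \emph{ranks} of the degrees. Their central result, \cite[Theorem 3.2]{HL}, gives general conditions under which the two measures converge. It is restated below as Theorem~\ref{thm:main}, and our purpose is to simplify its proof.

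The proof in \cite{HL} has several stages. Ranks are expressed through empirical distribution functions, these are shown to converge uniformly, and they are replaced by their limit inside a test function. A separate uniform integrability argument treats Pearson's coefficient. Van der Hoorn and Litvak \cite{HoL} follow the same route for the rank correlations of directed graphs. Both papers identify the empirical distribution function of the randomly perturbed degrees with its average over the perturbations, a step that calls for one more law of large numbers. More recently, limits have been derived from local convergence, in \cite[Theorem 2.26]{Hof} for Pearson's coefficient and by P\u{a}tularu and van der Hoorn \cite{PH} for rank correlations. The latter work also uses uniform convergence of distribution functions, and starts from a version of Spearman's rho in which the tie-breaking has already been averaged out.

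Our proof needs no empirical distribution functions, no uniform integrability and no separate treatment of ties. It consists of Scheff\'e's identity \cite{Sch} and one second moment estimate. The formula for Spearman's rho as a sum of products of signs, on which this estimate rests, is due to Hoeffding \cite{Hoe}. The closest earlier argument is that of Bloznelis, Karjalainen and Leskel\"a \cite{BKL}, who use three independent copies to prove convergence of the rank correlation of a deterministic sequence of degree-degree \emph{laws}. What we add is that sampling six edges settles the \emph{random statistic}, tie-breaking included, in a single step.

The longest argument in \cite{HL} applies the theorem to preferential attachment graphs, and we shorten it as well. The rate equations of \cite{KR,DFGM} give the joint degree distribution directly, and the Cauchy--Schwarz inequality replaces all estimates on the largest degrees.

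Section~\ref{sec:networks} contains the definitions, the theorem and its complete proof. Section~\ref{sec:examples} treats the two random graph models, and Section~\ref{sec:discussion} is a brief discussion.

\section{Degree-degree dependencies in networks}
\label{sec:networks}

\subsection{Definitions and notation}

Let $G_n$ be a random graph with $n$ vertices and at least one edge. Multiple edges and loops are allowed, and a loop adds two to the degree $D_v$ of its vertex. Every edge gives rise to two directed edges. We write $E_n'$ for the set of these and $L_n=|E_n'|$. For $e\in E_n'$, let $x_e$ and $y_e$ be the degrees of its tail and its head. Let $(X_n,Y_n)=(x_e,y_e)$ for a uniformly chosen $e$. A subscript $n$, as in $\P_n$ or $\E_n$, means conditioning on $G_n$. Reversing $e$ shows that $(X_n,Y_n)$ and $(Y_n,X_n)$ have the same conditional law. Pearson's coefficient is
\begin{equation}\label{eq:pearson}
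\rho(G_n)=\frac{\E_n[X_nY_n]-\E_n[X_n]^2}{\E_n[X_n^2]-\E_n[X_n]^2},
\end{equation}
with an arbitrary value when the denominator vanishes.

To break ties, take i.i.d.\ uniform $(0,1)$ variables $U_e,U_e'$, independent of the graph, and put
\[
Z_e=(x_e^*,y_e^*)=(x_e+U_e,\;y_e+U_e').
\]
Let $R_e$ and $R_e'$ be the ranks of $x_e^*$ in $(x_f^*)_{f\in E_n'}$ and of $y_e^*$ in $(y_f^*)_{f\in E_n'}$, in increasing order. Spearman's rho is
\begin{equation}\label{eq:spearman}
\rr(G_n)=\frac{12}{L_n(L_n^2-1)}\sum_{e\in E_n'}\Big(R_e-\frac{L_n+1}{2}\Big)\Big(R_e'-\frac{L_n+1}{2}\Big).
\end{equation}

\subsection{Convergence of the dependency measures}

\begin{Theorem}[Convergence criteria {\cite[Theorem 3.2]{HL}}]
\label{thm:main}
Assume that there is a random vector $(X,Y)$ such that
\begin{equation}\label{eq:hyp}
\E_n[h(X_n,Y_n)]\convp\E[h(X,Y)]\qquad\text{for all bounded continuous }h\colon\R^2\to\R.
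\end{equation}
\begin{enumerate}
\item[(a)] Let $X^*=X+U$ and $Y^*=Y+U'$, where $U,U'$ are independent uniform $(0,1)$ variables, independent of $(X,Y)$. Let $F^*$ be the distribution function of $X^*$. If $L_n\convp\infty$, then
\[
\rr(G_n)\convp\rr:=12\,\E[F^*(X^*)F^*(Y^*)]-3.
\]
\item[(b)] If $\E_n[X_n^2]\convp\E[X^2]<\infty$ and $\Var(X)>0$, then
\[
\rho(G_n)\convp\Cov(X,Y)/\Var(X).
\]
\end{enumerate}
\end{Theorem}

The condition $L_n\convp\infty$ is tacit in \cite{HL} and explicit in \cite{HoL}. It costs no generality, because the conclusion of (a) implies it, as we check after the proof.

\begin{proof}
Let $\pi_n(k,l)=\P_n(X_n=k,Y_n=l)$ and $\pi(k,l)=\P(X=k,Y=l)$. Since $\N^2$ is closed and discrete, \eqref{eq:hyp} shows that $\pi$ is a symmetric probability distribution on $\N^2$ and that $\pi_n\convp\pi$ pointwise. If $w\ge0$ satisfies $\sum w\pi_n\convp\sum w\pi<\infty$, then
\begin{equation}\label{eq:scheffe}
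\sum w\,|\pi_n-\pi|=\sum w\pi_n-\sum w\pi+2\sum w\,(\pi-\pi_n)^+\convp0,
\end{equation}
because the mean of the last sum tends to zero by dominated convergence.

For (b), take $w(k,l)=k^2+l^2$. It dominates $k$, $k^2$ and $kl$, so all three moments in \eqref{eq:pearson} converge.

For (a), take $w=1$, which gives $\|\pi_n-\pi\|_1\convp0$. For points $z_i=(s_i,t_i)\in\R^2$, define
\[
\varphi(z_1,z_2,z_3)=3\sgn(s_1-s_2)\sgn(t_1-t_3),\qquad \sgn(0)=0.
\]
We have $2R_e-(L_n+1)=\sum_f\sgn(x_e^*-x_f^*)$, and likewise for $R_e'$. Thus \eqref{eq:spearman} reads
\begin{equation}\label{eq:triples}
W_n:=(1-L_n^{-2})\,\rr(G_n)=L_n^{-3}\sum_{e,f,g\in E_n'}\varphi(Z_e,Z_f,Z_g).
\end{equation}
At three independent copies of $(X^*,Y^*)$, the mean of $\varphi$ is
\[
3\,\E\big[(2F^*(X^*)-1)(2F^*(Y^*)-1)\big]=\rr\in[-1,1],
\]
since $F^*(X^*)$ and $F^*(Y^*)$ are uniform. Therefore
\[
\Phi(z_1,\dots,z_6)=\big(\varphi(z_1,z_2,z_3)-\rr\big)\big(\varphi(z_4,z_5,z_6)-\rr\big)
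\]
is bounded by $16$ in absolute value and has mean zero at six independent copies. In other words, $\int\psi\,d\pi^{\otimes6}=0$, where $\psi$ is the average of $\Phi$ over independent uniform $(0,1)$ shifts of its twelve coordinates.

Now draw $e_1,\dots,e_6$ independently and uniformly from $E_n'$. With probability at least $1-15/L_n$ they are distinct, and then their twelve tie-breaking variables are independent. Hence, by \eqref{eq:triples},
\begin{align}
\E_n\big[(W_n-\rr)^2\big]=\E_n\big[\Phi(Z_{e_1},\dots,Z_{e_6})\big]
&\le\int\psi\,d\pi_n^{\otimes6}+32\cdot\frac{15}{L_n}\notag\\
&\le96\,\|\pi_n-\pi\|_1+\frac{480}{L_n},\label{eq:bound}
\end{align}
where we used $\|\pi_n^{\otimes6}-\pi^{\otimes6}\|_1\le6\|\pi_n-\pi\|_1$. The left side is at most $16$ and tends to zero in probability. So $W_n\to\rr$ in $L^2$, and (a) follows.
\end{proof}

We add two remarks. First, \eqref{eq:scheffe} with $w=1$ shows that pointwise convergence in probability of $\pi_n$ to a probability distribution is equivalent to \eqref{eq:hyp}. This is the form that we verify in the examples.

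Second, the condition on $L_n$ is necessary. Every graph with an edge has two directed edges $e\ne f$ with $x_e=x_f$. Exchanging $U_e$ and $U_f$ preserves the law of the tie-breaking variables and exchanges $R_e$ and $R_f$, which changes \eqref{eq:spearman} by at least $12/L_n^3$. Thus $\P_n(|\rr(G_n)-r|\ge6/L_n^3)\ge1/2$ for every constant $r$, and convergence to a constant forces $L_n\convp\infty$.

\section{Random graph examples}
\label{sec:examples}

\subsection{The configuration model}

Fix positive integers $d_1,\dots,d_n$ with even sum $L_n$. Give vertex $v$ exactly $d_v$ half-edges, and pair all half-edges uniformly at random. Assume that the fraction of vertices of degree $k$ tends to $p_k$, where $\sum_kp_k=1$, and that $L_n/n\to\mu=\sum_kkp_k<\infty$.

\begin{Theorem}[Configuration model {\cite[Theorem 4.2]{HL}}]
We have $\rr(G_n)\convp0$. If the degrees are not all equal, so that the denominator in \eqref{eq:pearson} is positive, then also $\rho(G_n)\convp0$.
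\end{Theorem}

\begin{proof}
Directed edges correspond to half-edges. Two independent uniform half-edges lie on different edges with probability $1-2/L_n$. Given this, they and their partners form a uniform sample of four distinct half-edges. With $\tilde p_k=kp_k/\mu$, it follows that $\E[\pi_n(k,l)]\to\tilde p_k\tilde p_l$ and $\E[\pi_n(k,l)^2]\to(\tilde p_k\tilde p_l)^2$. So \eqref{eq:hyp} holds with $X$ and $Y$ independent, and Theorem~\ref{thm:main}(a) gives the first claim.

The second is a permutation moment calculation of a classical kind, cf.\ \cite{Man}. Label each half-edge $i$ by the degree of its vertex, and shift and scale the labels to numbers $c_i$ with $\sum c_i=0$ and $\sum c_i^2=1$. Then $\rho(G_n)=\sum_{i\ne j}c_ic_j\ind{i\text{ is paired to }j}$. By inclusion--exclusion, the sum of $c_ic_jc_{i'}c_{j'}$ over four distinct indices is $3-6\sum c_i^4$. Hence
\[
\E[\rho(G_n)^2]=\frac{2(1-\sum c_i^4)}{L_n-1}+\frac{3-6\sum c_i^4}{(L_n-1)(L_n-3)}\longrightarrow0.\qedhere
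\]
\end{proof}

\subsection{The preferential attachment model}

Fix an integer $m\ge1$ and $\delta>-m$, and put $a=\delta/m$ and $\gamma=2+a>1$. The graph $G_1$ is a vertex with $m$ loops. To obtain $G_{n+1}$ from $G_n$, add vertex $n+1$ and then its $m$ edges, one at a time. When $s$ edges are present, the next edge joins $n+1$ to a vertex $v\le n$ of current degree $D_v$ with probability
\begin{equation}\label{eq:rule}
\frac{D_v+\delta}{\gamma s+\gamma-1},
\end{equation}
and it is a loop otherwise. This is the model of \cite[Section 4.3]{HL}, written after the collapsing of vertices used there. The numerators in \eqref{eq:rule} sum to at least $\gamma mn$ and the denominator is below $\gamma m(n+1)$, so the loop probability is at most $1/(n+1)$.

\begin{Theorem}[Preferential attachment {\cite[Theorem 4.4]{HL}}]
\label{thm:pam}
The sequence $\rr(G_n)$ converges in probability to a constant. If $\delta\le m$, then $\rho(G_n)\convp0$. If $\delta>m$, then
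\begin{equation}\label{eq:dfgm}
\rho(G_n)\convp\frac{(m-1)(a-1)\,[2(1+m)+a(1+3m)]}{(1+m)\,[2(1+m)+a(5+7m)+a^2(1+7m)]}.
\end{equation}
\end{Theorem}

The value in \eqref{eq:dfgm} was found by Dorogovtsev, Ferreira, Goltsev and Mendes \cite{DFGM}. The proof relies on two lemmas. The first is a standard device from stochastic approximation; see \cite{BM,DO} for its use in such models.

\begin{Lemma}[From drift to limit]
\label{lem:drift}
Let $(A_n)$ be adapted to a filtration $(\mathcal F_n)$ and have bounded increments. Suppose that $\E[A_{n+1}-A_n\mid\mathcal F_n]=b_n-cA_n/n$, where $c\ge0$ is a constant and $b_n\to b$ a.s.\ for a constant $b$. Then $A_n/n\to b/(1+c)$ a.s.
\end{Lemma}

\begin{proof}
The martingale part $M_n$ of $A_n$ has bounded increments, so $M_n=o(n)$ a.s. The sequence $u_n=A_n-M_n-nb/(1+c)$ satisfies
\[
u_{n+1}=(1-c/n)u_n+(b_n-b)-cM_n/n.
\]
Thus $|u_{n+1}|\le|u_n|+o(1)$ for $n\ge c$, and $u_n=o(n)$ a.s.
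\end{proof}

As in \cite{AGS,HL}, we describe the limiting degrees by birth processes. Let $B$ and $B'$ jump from $k$ to $k+1$ at rate $k+\delta$, and let $T$ be exponential with rate $\gamma$, all three being independent. Start $B$ at $m$ and put $p_k=\P(B(T)=k)$. Write $x^{(j)}=\Gamma(x+j)/\Gamma(x)$. Given $B(0)$, the increment $B(t)-B(0)$ is negative binomial with parameters $B(0)+\delta$ and $e^{-t}$, whence
\begin{equation}\label{eq:yule}
\E\big[(B(t)+\delta)^{(j)}\mid B(0)\big]=(B(0)+\delta)^{(j)}e^{jt},
\end{equation}
and the same holds for $B'$. Averaging over $T$ gives
\begin{equation}\label{eq:nu}
\nu_j:=\sum_k(k+\delta)^{(j)}p_k=
\begin{cases}(m+\delta)^{(j)}\,\gamma/(\gamma-j)&\text{if }0<j<\gamma,\\ \infty&\text{if }j\ge\gamma.\end{cases}
\end{equation}
In particular $\nu_1=m\gamma$, so we may start $B'$ from the law $\P(B'(0)=r+1)=(r+\delta)p_r/(m\gamma)$. Put $q_{k,l}=\P(B(T)=k,B'(T)=l)$.

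\begin{Lemma}[Degrees on a random edge]
\label{lem:edge}
Condition \eqref{eq:hyp} holds with $\pi(k,l)=(q_{k,l}+q_{l,k})/2$. Moreover, $\P(X=k)=kp_k/(2m)$.
\end{Lemma}

\begin{proof}
Throughout, $k,l\ge m$, and quantities with an index below $m$ are zero. Kill the birth processes at time $T$. The expected time spent by $B$ in state $k$ is then $p_k/\gamma$, and that spent by $(B,B')$ in $(k,l)$ is $q_{k,l}/\gamma$. Equating the expected numbers of exits from and entries to a state gives
\begin{align}
(\gamma+k+\delta)p_k&=\gamma\ind{k=m}+(k-1+\delta)p_{k-1},\label{eq:p}\\
(\gamma+k+l+2\delta)q_{k,l}&=\ind{k=m}\frac{(l-1+\delta)p_{l-1}}{m}+(k-1+\delta)q_{k-1,l}+(l-1+\delta)q_{k,l-1}.\label{eq:q}
\end{align}

Let $N_k$ count the vertices of degree $k$ in $G_n$. Let $N_{k,l}$ count the non-loop edges whose younger end has degree $k$ and whose older end has degree $l$. Write $\Delta$ for the increment from $G_n$ to $G_{n+1}$. For fixed $k$ and $l$ these increments are bounded, since at most $m$ old vertices change degree, and only those of degree at most $\max(k,l)$ matter.

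Condition on $G_n$, and consider old vertices of degree at most $\max(k,l)$. By \eqref{eq:rule}, such a vertex $v$ receives exactly one new edge with probability $(D_v+\delta)/(\gamma n)+O(n^{-2})$. One or two given such vertices receive more than one new edge in total with probability $O(n^{-2})$. The new vertex has degree $m$ and no loop with probability $1-O(1/n)$. Summing over the $n$ vertices and the $mn$ edges of $G_n$, we obtain the rate equations of \cite{KR,DFGM}, with non-random error bounds:
\begin{align*}
\E_n[\Delta N_k]&=\ind{k=m}+\frac{(k-1+\delta)N_{k-1}-(k+\delta)N_k}{\gamma n}+O(1/n),\\
\E_n[\Delta N_{k,l}]&=\ind{k=m}\frac{(l-1+\delta)N_{l-1}}{\gamma n}\\
&\quad+\frac{(k-1+\delta)N_{k-1,l}+(l-1+\delta)N_{k,l-1}-(k+l+2\delta)N_{k,l}}{\gamma n}+O(1/n).
\end{align*}
In each equation the first term accounts for the new vertex or the new edges.

Lemma~\ref{lem:drift}, \eqref{eq:p} and induction on $k$ give $N_k/n\to p_k$ a.s. Then Lemma~\ref{lem:drift}, \eqref{eq:q} and induction on $k+l$ give $N_{k,l}/(mn)\to q_{k,l}$ a.s. The expected number of loops is $O(\log n)$, so $\pi_n(k,l)\convp(q_{k,l}+q_{l,k})/2$. This limit is a probability distribution, which proves \eqref{eq:hyp}. The marginal follows from $\P_n(X_n=k)=kN_k/(2mn)$.
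\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pam}]
The claim on $\rr(G_n)$ follows from Lemma~\ref{lem:edge} and Theorem~\ref{thm:main}(a). For Pearson's coefficient, put $\sigma_n^2=\E_n[X_n^2]=L_n^{-1}\sum_vD_v^3$.

\smallskip\noindent\emph{The case $\delta\le m$.}
Here $\gamma\le3$, so $\E[X^2]=\sum_kk^3p_k/(2m)=\infty$ by \eqref{eq:nu}. Hence $\sigma_n\convp\infty$. By Cauchy--Schwarz,
\[
\E_n[X_n]/\sigma_n\le K/\sigma_n+\P_n(X_n>K)^{1/2}.
\]
Letting $n\to\infty$ and then $K\to\infty$ gives $\E_n[X_n]/\sigma_n\convp0$. Next, orient every edge $u\to v$ from its younger to its older end. Each vertex $v$ has $m$ outgoing edges and at most $D_v$ incoming ones. So, by Cauchy--Schwarz again,
\[
\E_n[X_nY_n]=\frac2{L_n}\sum_{u\to v}D_uD_v
\le\frac2{L_n}\Big(m\sum_uD_u^2\Big)^{1/2}\Big(\sum_vD_v^3\Big)^{1/2}
=2\big(m\,\E_n[X_n]\big)^{1/2}\sigma_n\le2\sqrt m\,\sigma_n^{3/2}.
\]
Dividing the numerator and denominator of \eqref{eq:pearson} by $\sigma_n^2$ shows that $\rho(G_n)\convp0$.

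\smallskip\noindent\emph{The case $\delta>m$.}
Fix a real $j\in(3,\gamma)$. Since $x\big((x+1)^{(j)}-x^{(j)}\big)=jx^{(j)}$, the step \eqref{eq:rule} multiplies the mean of $(D_v+\delta)^{(j)}$ by at most $1+j/(\gamma s)$. Vertex $v$ has degree at most $2m$ in $G_v$. Therefore, in $G_n$,
\[
\E\big[(D_v+\delta)^{(j)}\big]\le(2m+\delta)^{(j)}\prod_{s=mv}^{mn-1}\Big(1+\frac j{\gamma s}\Big)=O\big((n/v)^{j/\gamma}\big).
\]
Summing over $v$ gives $\E\sum_vD_v^j=O(n)$. So degrees above $K$ contribute $O(K^{3-j})$ to the mean of $\sigma_n^2$, uniformly in $n$. Together with $N_k/n\to p_k$, this yields $\sigma_n^2\convp\E[X^2]<\infty$. As $\Var(X)>0$, Theorem~\ref{thm:main}(b) applies.

It remains to evaluate the limit. From $\P(X=k)=kp_k/(2m)$ and \eqref{eq:nu},
\begin{align*}
\E[X+\delta]&=\frac{\nu_2-(1+\delta)\nu_1}{2m}=\frac{\gamma(1+m+2am)}{2a},\\
\E[(X+\delta)(X+\delta+1)]&=\frac{\nu_3-(2+\delta)\nu_2}{2m}=\frac{\gamma(1+a)(1+am)(1+m+am)}{a(a-1)}.
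\end{align*}
Since $B$ and $B'$ are independent and $\E[B'(0)+\delta]=\nu_2/(m\gamma)$, \eqref{eq:yule} gives
\[
\E[(X+\delta)(Y+\delta)]=(m+\delta)\,\frac{\nu_2}{m\gamma}\,\E[e^{2T}]=\frac{\gamma m(1+a)^2(1+m+am)}{a^2}.
\]
Substituting $\gamma=2+a$ and expanding, we find
\begin{align*}
\Cov(X,Y)&=\frac{\gamma(m-1)\,[2(1+m)+a(1+3m)]}{4a^2},\\
\Var(X)&=\frac{\gamma(1+m)\,[2(1+m)+a(5+7m)+a^2(1+7m)]}{4a^2(a-1)}.
\end{align*}
Their ratio is the right side of \eqref{eq:dfgm}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The two parts of Theorem~\ref{thm:main} come from the same identity \eqref{eq:scheffe}, with different weights. Spearman's rho averages a bounded function of finitely many edges, so the weight $1$ suffices. Pearson's coefficient involves quadratic functions and needs the weight $k^2+l^2$, which amounts to a third moment of the vertex degrees. The proof also gives more than convergence: \eqref{eq:bound} holds for every finite graph, with constants that do not depend on the tails of the degrees.

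For preferential attachment with $\delta\le m$, the argument used only \eqref{eq:hyp}, $\E[X^2]=\infty$, and an orientation of the edges with bounded out-degrees. Pearson's coefficient therefore tends to zero for every graph sequence with these three properties, whatever its mixing pattern. This covers, for example, all sequences of trees that satisfy the first two.

\end{document}
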